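\documentclass[onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\E}{\mathcal{E}}
\begin{document}

\title{Multidomain Galerkin-Collocation method for spherical scalar collapse:\\ exact mass conservation and a proof of exponential convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a multidomain Galerkin-Collocation scheme for the self-gravitating massless scalar field in the polar-areal gauge. It covers the whole half-line $0\le r<\infty$ and has arbitrary order in space and time. Alcoforado, Aranha, Barreto and de Oliveira observed numerically that, in their scheme for this problem, the drift of the ADM mass and the violation of the Hamiltonian constraint decay exponentially with the resolution. In the present scheme both vanish at every resolution, and the discrete equations are solvable for all data and all time steps. We then prove that the solution itself converges, with no smallness assumption, on any time interval on which the exact solution is regular. For analytic data with Gaussian decay, the error in the field, the metric and the mass function is $\mathcal O(\ee^{-bN})$, with truncation order $N$, about $\sqrt N$ subdomains and a time step of order $1/N$. With fixed subdomains the error is $\mathcal O(\ee^{-b\sqrt N})$, and a geometric rate is impossible.
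\end{abstract}

\maketitle

\section{Introduction}

This work takes up the Galerkin-Collocation domain decomposition of Alcoforado, Aranha, Barreto and de Oliveira \cite{aabo} for spherical scalar collapse in the Cauchy formulation. Those authors compactify the radial domain, split it into subdomains, and test the code on a massless field. They find that the drift of the ADM mass and the residual of the Hamiltonian constraint decay exponentially with the truncation order $N$, using time steps of order $N^{-2}$. The evidence is numerical, and it concerns these two diagnostics rather than the error of the solution. Our goal is a scheme for which both diagnostics vanish and the error of the solution is provably exponentially small.

Spectral methods are well established for such systems. Examples include the constrained evolutions of Maliborski and Rostworowski \cite{mr,maliborski}, the multidomain code of Ref. \cite{sos}, and schemes that are spectral in time as well \cite{hennig}. Convergence proofs are recent, and the closest ones known to us use the Bondi gauge. Chen et al. \cite{chen} proved stability and optimal-order convergence of a discontinuous Galerkin method. Dwivedi and Rupp \cite{dr} did the same for a hybridizable method that integrates the radial constraints exactly. The latter result keeps time continuous, prescribes boundary data at a finite radius, and gives an algebraic rate at fixed polynomial degree. We know of no earlier proof of exponential convergence for the Einstein-scalar system, nor of an error estimate for a scheme that is discrete in time, conserves the ADM mass and reaches spatial infinity.

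Several of our ingredients are known. Solving the constraints turns the ADM mass into a nonlocal Hamiltonian, as found by Berger, Chitre, Moncrief and Nutku \cite{bcmn} and by Unruh \cite{unruh}. We discretize it with spectral elements \cite{patera} and with the continuous Galerkin method in time, which preserves Hamiltonians \cite{fs,hairer}. The analysis uses a relative energy \cite{dafermos}, a compactness argument in the spirit of Schatz \cite{schatz}, and the weighted test functions introduced for wave equations by Walkington and by G\'omez \cite{walkington,gomez}.

The main new step is a nonlinear stability estimate whose constant does not depend on the spatial resolution. There are two obstacles. In strong fields the Hessian of the ADM mass need not be positive, and the energy norm does not control the metric at the origin. We also prove that analyticity propagates for this nonlocal system, so that it has to be assumed only for the initial data.

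Section II gives the field equations in Hamiltonian form, and Section III describes the scheme. In Section IV we state and prove the results, Theorems \ref{t1} and \ref{t2}. The last section discusses their scope. The paper is analytical, and we report no simulations.

\section{The field equations}

We use the line element and the units of Ref. \cite{aabo},
\begin{equation}
ds^2=-\ee^{2\alpha}dt^2+\ee^{2\mu}dr^2+r^2d\Omega^2,
\end{equation}
and put $g=\ee^{\alpha+\mu}$, $c=\ee^{\alpha-\mu}$. For a massless field the slicing condition, the Hamiltonian constraint and the wave equation are
\begin{gather}
\alpha_{,r}-\mu_{,r}+\frac{1-\ee^{2\mu}}{r}=0,\qquad
\mu_{,r}+\frac{\ee^{2\mu}-1}{2r}-\frac r4(\Pi^2+\phi_{,r}^2)=0,\label{con}\\
\phi_{,t}=c\,\Pi,\qquad \Pi_{,t}=r^{-2}(r^2c\,\phi_{,r})_{,r}.\label{wave}
\end{gather}
The momentum constraint follows from these. We take $t$ to be proper time at infinity, rather than at the origin as in Ref. \cite{aabo}. This only relabels the slices.

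For pairs $z=(\phi,\Pi)$ and $v=(\psi,\chi)$ define the functions of $r$
\begin{equation}
B(z,v)=\int_r^\infty(\phi_{,s}\psi_{,s}+\Pi\chi)\,s\,ds,\qquad Q[z]=\tfrac12B(z,z)\ge0 .
\end{equation}
Equations (\ref{con}) are equivalent to $g_{,r}=\frac r2(\Pi^2+\phi_{,r}^2)g$ and $(rc)_{,r}=g$. Their solution with a regular origin is
\begin{equation}
g=\ee^{-Q},\qquad c(r)=\int_0^1g(\lambda r)\,d\lambda,\qquad \ee^{2\alpha}=gc,\qquad \ee^{-2\mu}=c/g.\label{metric}
\end{equation}
Thus (\ref{wave}) is a closed system, which we write as $\dot z=F(z)$. The mass function $m=\frac r2(1-\ee^{-2\mu})$ and its limit at infinity are
\begin{equation}
2m(r)=\int_0^r\big(1-\ee^{Q(r)-Q(s)}\big)ds,\qquad 2M_{ADM}=H(z):=\int_0^\infty\big(1-\ee^{-Q[z]}\big)dr.\label{mass}
\end{equation}

Let $\langle f_1,f_2\rangle=\int_0^\infty f_1f_2\,r^2dr$, with norm $\|\cdot\|_0$, and let $\omega(z,v)=\langle\phi,\chi\rangle-\langle\Pi,\psi\rangle$. Exchanging the order of integration, and then integrating by parts, we find for continuous, piecewise smooth $v$ of finite energy
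\begin{equation}
H'(z)v=\int_0^\infty gB(z,v)\,dr=\langle c\phi_{,r},\psi_{,r}\rangle+\langle c\Pi,\chi\rangle=\omega(F(z),v).\label{ham}
\end{equation}
This is the Hamiltonian form that we discretize. We use two norms,
\begin{equation}
\|z\|^2=\int_0^\infty(\phi^2+\phi_{,r}^2+\Pi^2)\,r^2dr,\qquad [z]^2=\int_0^\infty(\phi_{,r}^2+\Pi^2)\,dr .
\end{equation}

Let $\mathcal S$ be the space of even Schwartz functions of $r$. A solution is \emph{regular} on $[0,T]$ if $\phi,\Pi\in C^\infty([0,T];\mathcal S)$. No smallness is implied, and $2m/r$ may come arbitrarily close to $1$. Let $\mathcal A\subset\mathcal S$ consist of the functions that extend holomorphically to a strip and satisfy
\begin{equation}
|f(r)|\le C\ee^{-a(\mathrm{Re}\,r)^2}\quad\text{for }|\mathrm{Im}\,r|<a,\label{classA}
\end{equation}
with some $a,C>0$. A subset of $\mathcal A$ is \emph{bounded} if one pair $a,C$ serves for all its elements.

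The profile $A_0r^2\ee^{-(r-5)^2}$ of Ref. \cite{aabo} is not exactly even. Adding its mirror image puts it in $\mathcal A$, and changes it on $r\ge0$ by less than $10^{-13}A_0$.

\section{The multidomain Galerkin-Collocation method}

\subsection{Spectral approximations}

Choose interfaces $0=r_0<r_1<\dots<r_{n-1}=R$, with $n\ge2$. The subdomains are $\D_l=[r_{l-1},r_l]$ for $l<n$, and $\D_n=[R,\infty)$, which we compactify by the algebraic map $y=R/r$. For a truncation order $N\ge4$, let $\V$ be the space of continuous functions that are
\begin{itemize}
\item even polynomials in $r$ of degree at most $N$ in $\D_1$;
\item polynomials in $r$ of degree at most $N$ in $\D_2,\dots,\D_{n-1}$;
\item polynomials in $y$ of degree at most $N$, divisible by $y^2$, in $\D_n$.
\end{itemize}
The numerical solution $z_N=(\phi_N,\Pi_N)$ takes values in $Z=\V\times\V$. The metric has no modes of its own. The functions $\alpha_N,\mu_N,m_N$ are obtained from $z_N$ by (\ref{metric}) and (\ref{mass}).

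\subsection{Basis functions and transmission conditions}

Let $T_j$ be the Chebyshev polynomials, and let $\xi\in[-1,1]$ be the affine coordinate of an intermediate subdomain. In the three kinds of subdomain, the combinations
\[
T_{2j+2}(r/r_1)-T_{2j}(r/r_1),\qquad T_{j+2}(\xi)-T_j(\xi),\qquad y^2\,[T_{j+1}(2y-1)-T_j(2y-1)]
\]
vanish at the interfaces. Those of degree at most $N$ form a basis of $\V$ once we add, for each interface, a function equal to $1$ there and to $0$ at the others. Continuity is the only transmission condition. The flux is matched weakly through (\ref{ham}), which also contains no $1/r$ terms.

\subsection{The collocation points}

For $u,v\in Z$ the function $B(u,v)$ is known in closed form. It is a polynomial in $r$ of degree at most $2N+2$ in each bounded subdomain. In $\D_n$ it is a polynomial in $y$ of degree at most $2N$, divisible by $y^2$.

In each subdomain take $N_q\ge\frac32(N+1)$ Gauss-Legendre points. In $\D_n$ they are taken in the variable $y$, and the Jacobian $R/y^2$ is included in the weights. Call the points $\rho_j$ and the weights $\nu_j>0$. We treat two versions of the scheme together:
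\[
\int f\,d\nu=\sum_j\nu_jf(\rho_j)\quad\text{(collocation)},\qquad \int f\,d\nu=\int_0^\infty f\,dr\quad\text{(Galerkin)}.
\]
In both, if $p$ is a polynomial of degree at most $N$ in each subdomain (in $y$ for $\D_n$), then
\begin{equation}
\int p\,B(u,v)\,d\nu=\int_0^\infty p\,B(u,v)\,dr,\qquad u,v\in Z.\label{exact}
\end{equation}
The discrete Hamiltonian is
\begin{equation}
H_\nu(u)=\int\big(1-\ee^{-Q[u]}\big)d\nu .
\end{equation}
In the Galerkin version $H_\nu/2$ is the ADM mass of the numerical metric. In the collocation version it is that mass evaluated by quadrature.

\subsection{Implementing the evolution}

The form $\omega$ is nondegenerate on $Z$, so we can define $X(u)\in Z$ by
\begin{equation}
\omega(X(u),v)=H_\nu'(u)v=\int\ee^{-Q[u]}B(u,v)\,d\nu\qquad\text{for all }v\in Z.\label{X}
\end{equation}
The only matrix to be inverted here is the constant Gram matrix of $\V$.

Let $t_i=i\tau$ and $k\ge1$. On each step $I=[t_i,t_{i+1}]$, let $P_k$ be the $Z$-valued polynomials in $t$ of degree at most $k$, and let $\PP$ be the $L^2(I)$ projection onto degree $k-1$. The scheme asks for a continuous $z_N$ with
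\begin{equation}
z_N|_I\in P_k,\qquad \dot z_N=\PP X(z_N)\quad\text{on every step }I.\label{scheme}
\end{equation}
Each step is a system of $k\dim Z$ equations. The projection involves one-dimensional time integrals of a polynomial times the exponential of a polynomial. We assume that these are evaluated, and the equations solved, exactly.

\section{Validation of the method: analytical results}

\subsection{The ADM mass and the Hamiltonian constraint}

\begin{theorem}\label{t1}
For all interfaces, all $N,k,\tau$ and every $z_N(0)\in Z$, the scheme (\ref{scheme}) has a solution for all $t\ge0$. Every solution satisfies
\[
H_\nu(z_N(t_i))=H_\nu(z_N(0))\quad\text{for all }i.
\]
At all times its metric is continuous, satisfies both equations (\ref{con}) identically in each subdomain, and obeys $0<\ee^{-2\mu_N}\le1$.
\end{theorem}

\begin{proof}
In this proof constants may depend on the discretization. For $u\in Z$ we have $Q[u]\le C\|u\|^2(1+r)^{-2}$. Also $B(u,v)^2\le2Q[u]B(v,v)$ and $2Q\ee^{-2Q}\le\min(1,2Q)$. Hence
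\[
|H_\nu'(u)v|^2\le\int\min(1,2Q[u])\,d\nu\int B(v,v)\,d\nu\le C(1+\|u\|)\|v\|^2,
\]
and $\|X(u)\|\le C(1+\|u\|)^{1/2}$. The continuous map $u\mapsto z_N(t_i)+\int_{t_i}^t\PP X(u)\,dt'$ therefore sends a large ball of $P_k$ into itself. Brouwer's theorem gives a solution on each step. Since $\dot z_N\in P_{k-1}$,
\[
H_\nu(z_N)\Big|_{t_i}^{t_{i+1}}=\int_I\omega(X(z_N),\dot z_N)\,dt=\int_I\omega(\PP X(z_N),\dot z_N)\,dt=\int_I\omega(\dot z_N,\dot z_N)\,dt=0.
\]
The remaining claims follow from (\ref{metric}), because $g$ is continuous, positive and nondecreasing.
\end{proof}

The constraint holds because it is solved, as in any fully constrained evolution \cite{choptuik}. Deriving the evolution from $H_\nu$ is what makes the mass constant as well.

\subsection{Convergence of the solution}

Let $\J$ be the $\langle\cdot,\cdot\rangle$-orthogonal projection onto $\V$, applied to each component. We take $z_N(0)=\J z(0)$, with $T/\tau$ an integer, and set
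\[
\mathrm{Err}=\sup_{0\le t\le T}\Big(\|z_N-z\|+\sup_{r\ge0}|m_N-m|\Big).
\]

\begin{theorem}\label{t2}
Let $z$ be a regular solution on $[0,T]$. In each case below there are positive constants $N_0,\epsilon,b,C$ such that, for $N\ge N_0$, either version of the scheme has a solution with the stated error.
\begin{enumerate}
\item[(a)] Fix the interfaces and $k$. If $N\tau^{2k+2}\le\epsilon$, then $\mathrm{Err}\le C_sN^{-s}+C\tau^{k+1}$ for every $s>0$.
\item[(b)] Let the initial data belong to $\mathcal A$. Fix $\ell>0$, and take $r_l=l\ell$, $n=1+\lceil\sqrt N\,\rceil$, $k=N$ and $\tau\le\epsilon/N$. Then
\[
\mathrm{Err}\le C\ee^{-bN}.
\]
\item[(c)] Let the initial data belong to $\mathcal A$. Fix the interfaces, and take $k=N$ and $\tau\le\epsilon/N$. Then $\mathrm{Err}\le C\ee^{-b\sqrt N}$. No bound of the form $C\ee^{-bN}$ holds, unless the data vanish.
\end{enumerate}
If $\Delta$ denotes the bound on $\mathrm{Err}$, then also $|\alpha_N-\alpha|+|\mu_N-\mu|\le C(\Delta+N\Delta^2)$ on $[0,T]\times[0,\infty)$.
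\end{theorem}

This discrete solution is locally unique, in the sense of Proposition \ref{stab}. The proof occupies the rest of the section. From now on constants may depend on $z$, on $T$, and on the fixed interfaces or $\ell$. They do not depend on $N$ or $\tau$, and they depend on $k$ only in the last step of case (a).

\subsection{Basic inequalities}

By the Cauchy-Schwarz inequality and (\ref{exact}) with $p=1$,
\begin{equation}
\int|B(u,v)|\,d\nu\le\|u\|\|v\|,\qquad \sup_r|B(u,v)|\le[u]\,\|v\|.\label{B}
\end{equation}
The first bound is for $u,v\in Z$, or for arbitrary $u,v$ when $d\nu=dr$. The second is general.

Let $p$ be a polynomial of degree at most $k$, with values in a Hilbert space, on an interval $I$ of length $\tau$. Write $\|p\|_I$ for its $L^2(I)$ norm, and let $\theta$ be the affine function that decreases from $1$ to $0$ on $I$. The Markov, Bernstein and Nikolskii inequalities \cite{canuto} read
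\begin{equation}
\|\dot p\|_I\le\frac{Ck^2}{\tau}\|p\|_I,\qquad
\big\|\sqrt{\theta(1-\theta)}\,\dot p\big\|_I\le\frac{k+1}{\tau}\|p\|_I,\qquad
\sup_I\|p\|\le\frac{k+1}{\sqrt\tau}\|p\|_I.\label{poly}
\end{equation}

On $Z$ we introduce the weak norm $|e|_-=\sup_{0\ne v\in Z}\omega(e,v)/\|v\|$. It comes from an inner product $(\cdot,\cdot)_-$. For $e=(\psi,\chi)\in Z$ we claim
\begin{equation}
[e]\le CN\|e\|,\qquad \|\psi\|_0\le|e|_-\le\|e\|\le CN^3|e|_-.\label{inv}
\end{equation}
For the first bound only the region $r<r_1/2$ matters. There $p=r\psi_{,r}$ and $p=r\chi$ are polynomials of definite parity that vanish at $0$. Hardy's inequality and the Bernstein inequality on $[-r_1,r_1]$ give
\[
\int_0^{r_1/2}\frac{p^2}{r^2}\,dr\le4\int_0^{r_1/2}p_{,r}^2\,dr\le CN^2\int_0^{r_1}p^2\,dr .
\]
Next, $\|f_{,r}\|_0\le CN^3\|f\|_0$ for $f\in\V$. In $\D_1$ this follows from Markov's inequality and the bound just proved. In the intermediate subdomains Markov's inequality suffices, since $r_l/r_{l-1}$ is bounded. It also suffices in $\D_n$, where the two squared norms are $R\int_0^1f_{,y}^2dy$ and $R^3\int_0^1(f/y^2)^2dy$. The rest of (\ref{inv}) now follows from
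\[
|e|_-^2=\|\psi\|_0^2+\sup_{0\ne f\in\V}\frac{\langle\chi,f\rangle^2}{\|f\|_0^2+\|f_{,r}\|_0^2},
\]
with $f=\chi$ for the last inequality.

\subsection{Consistency}

In this subsection ``bounded'' refers to $\mathcal S$ in case (a), and to $\mathcal A$ in cases (b) and (c). We write $\eta_N$ for any quantity that is, uniformly on bounded sets,
\[
\text{(a) }\mathcal O(N^{-s})\text{ for all }s,\qquad\text{(b) }\mathcal O(\ee^{-bN}),\qquad\text{(c) }\mathcal O(\ee^{-b\sqrt N}),
\]
with some $b>0$. Powers of $N$ can be absorbed in $\eta_N$.

If a pair $\zeta$ ranges over a bounded set, so do $Q[\zeta]$ and $1-g$. By (\ref{metric}), $c$ is then even, and it has bounded derivatives of each order, or is bounded in a strip. Differentiation and division of an odd function by $r$ preserve these bounds, in a narrower strip if necessary. Hence $F$ maps bounded sets to bounded sets. The same holds for $(\zeta,\zeta_1)\mapsto F'(\zeta)\zeta_1$, because the variation of $g$ is $-gB(\zeta,\zeta_1)$.

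\begin{lemma}\label{cons}
For $\zeta$ in a bounded set, $\ \|\zeta-\J\zeta\|+[\zeta-\J\zeta]+\|\J F(\zeta)-X(\J\zeta)\|=\eta_N$.
\end{lemma}

\begin{proof}
For $f$ in a bounded set we construct $f^I\in\V$. On $[-r_1,r_1]$ and on the intermediate subdomains we interpolate at the Chebyshev-Lobatto points. The $C^1$ error is $\mathcal O(N^{-s})$ for smooth $f$, and $\mathcal O(\ee^{-bN})$ for $f$ bounded in a strip \cite{canuto}. In $\D_n$ we distinguish the three cases.

In case (a), $\tilde f(y)=y^{-2}f(R/y)$ is smooth on $[0,1]$. We let $f^I$ be $y^2$ times its interpolant of degree $N-2$.

In case (b) we take $f^I=f(R)y^2$. The error is $\eta_N$ by (\ref{classA}) and Cauchy's estimate, since $R^2\ge\ell^2N$.

In case (c) we proceed as in (a). Cauchy's estimate on discs of radius proportional to $y^2$ gives
\[
|\tilde f^{(j)}(y)|\le C^{j+1}j!\,y^{-2j-2}\ee^{-a'/y^2}\le C_1^{j+1}(j!)^2
\]
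with $a'>0$. So $\tilde f(\frac12+\frac12\cos\vartheta)$ is a periodic function of Gevrey class $2$, and the $j$th Chebyshev coefficient of $\tilde f$ is $\mathcal O(\ee^{-b\sqrt j})$.

In all cases $f^I$ is continuous, and the error is $\eta_N$ uniformly and in both our norms. We have $\|\J f-f^I\|_0\le\|f-f^I\|_0$, so the inverse inequalities give the first two claims.

Put $u=\J\zeta$, $g=\ee^{-Q[\zeta]}$ and $p=1-(1-g)^I$. For $v\in Z$, Eqs. (\ref{ham}), (\ref{exact}) and (\ref{X}) give
\[
\omega(\J F(\zeta)-X(u),v)=\int gB(\zeta-u,v)\,dr+\int(g-p)B(u,v)\,(dr-d\nu)+\int\big(g-\ee^{-Q[u]}\big)B(u,v)\,d\nu .
\]
Here $|g-\ee^{-Q[u]}|\le\frac12[\zeta+u]\|\zeta-u\|$. By (\ref{B}), each term is at most $\eta_N\|v\|$. This bounds the weak norm, and (\ref{inv}) completes the proof.
\end{proof}

The same interpolation approximates every $f\in C_c^\infty(0,\infty)$, together with its derivative, in $\|\cdot\|_0$ as $N\to\infty$. This is true in all three cases.

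\subsection{Nonlinear stability}

Let $\Lambda-1$ be the maximum of $\|z\|$, $[z]$, $\|\dot z\|$ and $[\dot z]$ over $[0,T]$. The Hessian of the discrete Hamiltonian is
\begin{equation}
H_\nu''(u)(v_1,v_2)=\int\ee^{-Q[u]}\big\{B(v_1,v_2)-B(u,v_1)B(u,v_2)\big\}\,d\nu .\label{hess}
\end{equation}
Bilinear forms on $Z$ are measured in the operator norm of $\|\cdot\|$.

\begin{lemma}\label{taylor}
Let $u,e\in Z$ with $\|u\|,[u]\le\Lambda$, and put $d(e)=(1+[e])\|e\|$. Then
\begin{equation}
\|H_\nu''(u)\|\le C,\qquad\|H_\nu''(u+e)-H_\nu''(u)\|\le Cd(e).\label{lip}
\end{equation}
If $d(e)\le1$ and $v\in Z$ satisfies $\|v\|,[v]\le\Lambda$, then
\begin{equation}
\big|H_\nu'(u+e)v-H_\nu'(u)v-H_\nu''(u)(e,v)\big|\le C\|e\|^2.\label{rem}
\end{equation}
\end{lemma}

\begin{proof}
Put $L=B(u,e)$, $q=Q[e]$, $g=\ee^{-Q[u]}$ and $\bar g=\ee^{-Q[u+e]}$. Both $Q[u]$ and $Q[u+e]=Q[u]+L+q$ are nonnegative, so $|\bar g-g|\le|L|+q\le Cd(e)$. By (\ref{B}),
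\[
\int|B(u_1,v_1)B(u_2,v_2)|\,d\nu\le[u_1]\,\|u_2\|\|v_1\|\|v_2\| .
\]
Expanding (\ref{hess}) and using this with $(u_1,u_2)=(u,u)$, $(u,e)$ and $(e,e)$ gives (\ref{lip}).

The expression in (\ref{rem}) equals
\[
\int\big\{(\bar g-g+gL)B(u,v)+(\bar g-g)B(e,v)\big\}\,d\nu .
\]
Since $q\le\frac12$, Taylor's formula gives $|\bar g-g+gL|\le L^2+2q$, whose integral is at most $C\|e\|^2$. Finally, $|B(u,v)|\le\Lambda^2$, $|B(e,v)|\le\Lambda\|e\|$ and $\int|\bar g-g|\,d\nu\le C\|e\|$.
\end{proof}

The norm $[e]$, which controls the metric at the origin, does not appear on the right of (\ref{rem}). The next lemma shows that the negative part of the Hessian is of lower order.

\begin{lemma}\label{garding}
There are $\gamma,\kappa,N_0>0$ and $\delta\in(0,1]$ with the following property. If $N\ge N_0$, $u\in Z$ and $\|u-z(t)\|+[u-z(t)]\le\delta$ for some $t\in[0,T]$, then
\[
H_\nu''(u)(e,e)+\kappa|e|_-^2\ge\gamma\|e\|^2\qquad\text{for all }e\in Z.
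\]
\end{lemma}

\begin{proof}
We have $\ee^{-Q[u]}\ge g_{\min}:=\ee^{-\Lambda^2/2}$. For $e=(\psi,\chi)$, Eq. (\ref{exact}) gives $\int B(e,e)\,d\nu=\|e\|^2-\|\psi\|_0^2$. Therefore
\begin{equation}
H_\nu''(u)(e,e)\ge g_{\min}\big(\|e\|^2-|e|_-^2\big)-\Lambda\|e\|\sup_r|B(u,e)|.\label{g1}
\end{equation}
Set $\delta=g_{\min}/(6\Lambda)$. We can write $B(z(t),e)(r)=\langle f_1,\psi_{,s}\rangle+\langle f_2,\chi\rangle$, where $(f_1,f_2)(s)$ equals $(\phi_{,s},\Pi)/s$ for $s>r$ and vanishes otherwise. As an element of $L^2(s^2ds)^2$, this pair depends continuously on $(t,r)\in[0,T]\times[0,\infty]$. These pairs thus form a compact set, which has a finite $\delta$-net of pairs in $C_c^\infty(0,\infty)$.

Let $(f_1,f_2)$ belong to the net. Integration by parts gives $|\langle f_1,\psi_{,s}\rangle|\le C\|\psi\|_0\le C|e|_-$. For $N\ge N_0$ there is $f\in\V$ with $\|(f-f_2,0)\|\le\delta$, and then
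\[
|\langle f_2,\chi\rangle|\le\delta\|e\|+|\omega(e,(f,0))|\le\delta\|e\|+C|e|_- .
\]
Replacing $u$ by $z(t)$, and passing to the net, each cost $\delta\|e\|$. So $\sup_r|B(u,e)|\le3\delta\|e\|+C|e|_-$. Inserting this in (\ref{g1}) proves the lemma with $\gamma=g_{\min}/4$.
\end{proof}

\begin{proposition}\label{stab}
There are $\epsilon_0,\epsilon_1,C>0$, independent of $N\ge N_0$, $k$ and $\tau$, with the following property. Let $z^*$ be continuous and in $P_k$ on each step, with $\|z^*-z\|+[z^*-z]\le\delta$ and $\|\dot z^*\|,[\dot z^*]\le\Lambda$ on $[0,T]$. For any $z_N(0)\in Z$ put
\[
\sigma=\dot z^*-\PP X(z^*),\qquad \E=\|z_N(0)-z^*(0)\|+\Big(\int_0^T\|\sigma\|^2dt\Big)^{1/2}.
\]
If
\begin{equation}
k\tau+k^3\E+Nk^4\E^2\le\epsilon_0,\label{small}
\end{equation}
then (\ref{scheme}) has a solution with $\sup_{[0,T]}\|z_N-z^*\|\le Ck\E$. It is the only solution with $\sup_{[0,T]}\|z_N-z^*\|\le\varrho:=\epsilon_1\min(k^{-2},k^{-1}N^{-1/2})$.
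\end{proposition}

\begin{proof}
We take $\epsilon_0,\epsilon_1\le1$. By (\ref{inv}), $\|e\|\le\varrho$ implies $d(e)\le C\epsilon_1k^{-2}$.

\emph{Step 1: a linear estimate on one step.} For $t\in I=[t_i,t_{i+1}]$, let $K_t$ be an average of forms $H_\nu''(z^*(t)+\bar e)$ with $\|\bar e\|\le\varrho$, depending continuously on $t$. By (\ref{lip}), $K_t$ is bounded and
\begin{equation}
\|K_t-H_\nu''(z^*(t_i))\|\le C(t-t_i)+C\epsilon_1k^{-2}.\label{K}
\end{equation}
Suppose that $e\in P_k$ satisfies
\begin{equation}
\int_I\omega(\dot e+\sigma,v)\,dt=\int_IK_t(e,v)\,dt\qquad\text{for all }v\in P_{k-1}.\label{lin}
\end{equation}
First let $v(t)$ be the Riesz representative of $\omega(\dot e(t),\cdot)$ in $(Z,\|\cdot\|)$. Then $v\in P_{k-1}$ and $\omega(\dot e,v)=\|v\|^2=|\dot e|_-^2$, so that
\begin{equation}
\Big(\int_I|\dot e|_-^2\,dt\Big)^{1/2}\le C\|e\|_I+\|\sigma\|_I.\label{weak}
\end{equation}

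Next take $v=\PP(\theta\dot e)$, with $\theta=(t_{i+1}-t)/\tau$. The polynomial $\theta\dot e+(k/\tau)e$ has degree at most $k-1$, hence
\[
v=\theta\dot e+\frac k\tau\,e^\perp,\qquad e^\perp=e-\PP e .
\]
Because $\PP$ is an orthogonal projection, $\int_I\omega(\dot e,v)\,dt=\int_I\theta\,\omega(\dot e,\dot e)\,dt=0$ and $\int_I|v|_-^2dt\le\int_I|\dot e|_-^2dt$. From (\ref{poly}) and $t-t_i=\tau(1-\theta)$ we get
\begin{equation}
\|v\|_I\le Ck^2\tau^{-1}\|e\|_I,\qquad\|(t-t_i)v\|_I\le2k\|e\|_I.\label{v}
\end{equation}
The symmetric form $A=H_\nu''(z^*(t_i))+\kappa(\cdot,\cdot)_-$ is bounded, and it is coercive by Lemma \ref{garding}. Integrating by parts in $t$,
\[
\int_IA(e,v)\,dt=\frac1{2\tau}\int_IA(e,e)\,dt-\frac12A(e,e)\Big|_{t_i}+\frac k\tau\int_IA(e^\perp,e^\perp)\,dt\ \ge\ \frac\gamma{2\tau}\|e\|_I^2-C\|e(t_i)\|^2 .
\]
On the other hand, (\ref{K})--(\ref{v}) give
\begin{align*}
\int_IA(e,v)\,dt&=\int_I\Big\{\big(H_\nu''(z^*(t_i))-K_t\big)(e,v)+\omega(\sigma,v)+\kappa(e,v)_-\Big\}dt\\
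&\le C\Big(k+\frac{\epsilon_1}\tau\Big)\|e\|_I^2+C\|\sigma\|_I^2 .
\end{align*}
If $k\tau$ and $\epsilon_1$ are small, the first term can be absorbed. With (\ref{poly}) we conclude that
\begin{equation}
\|e\|_I^2\le C\tau\big(\|e(t_i)\|^2+\|\sigma\|_I^2\big),\qquad\sup_I\|e\|\le C_1k\big(\|e(t_i)\|+\|\sigma\|_I\big).\label{step}
\end{equation}
The derivation applies to any source $\sigma\in P_{k-1}$. In particular the square linear system (\ref{lin}), with $e(t_i)$ given, has exactly one solution.

\emph{Step 2: solving one step.} For $e=z_N-z^*$ the scheme is (\ref{lin}) with $K_t=\int_0^1H_\nu''(z^*+\lambda e)\,d\lambda$. Suppose that
\begin{equation}
C_1k\big(\|e(t_i)\|+\|\sigma\|_I\big)\le\varrho.\label{ball}
\end{equation}
Replace $e$ inside $K_t$ by any $\bar e\in P_k$ with $\sup_I\|\bar e\|\le\varrho$. By (\ref{step}), the continuous map $\bar e\mapsto e$ sends this ball into itself, so it has a fixed point. The difference of two solutions in the ball satisfies a system (\ref{lin}) with zero source and zero initial value. It therefore vanishes.

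\emph{Step 3: the relative mass.} Define
\[
E=H_\nu(z_N)-H_\nu(z^*)-H_\nu'(z^*)e+\frac\kappa2|e|_-^2 .
\]
For $\|e\|\le\varrho$ and small $\epsilon_1$, Taylor's formula, (\ref{lip}) and Lemma \ref{garding} give $\frac\gamma4\|e\|^2\le E\le C\|e\|^2$. Differentiating,
\[
\dot E=\big(H_\nu'(z_N)-H_\nu'(z^*)\big)\dot e+\Big\{\big(H_\nu'(z_N)-H_\nu'(z^*)\big)\dot z^*-H_\nu''(z^*)(e,\dot z^*)\Big\}+\kappa(e,\dot e)_- .
\]
By (\ref{lin}) with $v=\dot e$, the first term integrates to $\int_I\omega(\sigma,\dot e)\,dt$, and $|\omega(\sigma,\dot e)|\le\|\sigma\||\dot e|_-$. The term in braces is at most $C\|e\|^2$ by (\ref{rem}). Using (\ref{weak}) and then (\ref{step}),
\[
E(t_{i+1})-E(t_i)\le C\big(\|e\|_I^2+\|\sigma\|_I^2\big)\le C\tau E(t_i)+C\|\sigma\|_I^2 .
\]
If (\ref{ball}) has held on all steps before $t_i$, Gronwall's inequality gives $\|e(t_i)\|\le C_2\E$. For small $\epsilon_0$, condition (\ref{small}) implies $C_1k(C_2+1)\E\le\varrho$. So (\ref{ball}) holds on the next step, and by induction on all of them. The error bound now follows from (\ref{step}).
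\end{proof}

\subsection{Propagation of analyticity}

For local hyperbolic systems, smooth solutions with analytic data remain analytic \cite{am}. Our system is nonlocal and singular at the origin, so we give a direct proof. It uses the analogue, on Cauchy slices, of Christodoulou's variable $(r\phi)_{,r}$ \cite{christodoulou}.

\begin{lemma}\label{analytic}
Let $z$ be regular on $[0,T]$, with initial data in $\mathcal A$. There are $a,C>0$ such that, for every $t_*\in[0,T]$, the fields $\phi,\Pi$ extend holomorphically to $|t-t_*|<a$, $|\mathrm{Im}\,r|<a$ and satisfy (\ref{classA}) there.
\end{lemma}

\begin{proof}
For $r\in\mathbb R$ put $h=(r\phi)_{,r}+r\Pi$, $w=\phi_{,r}+\Pi$ and $f=rw=h-\phi$. Equations (\ref{wave}) and (\ref{metric}) give
\begin{equation}
h_{,t}=c\,h_{,r}+c_{,r}f,\qquad\phi(r)=\frac12\int_{-1}^1h(\lambda r)\,d\lambda,\qquad D:=\frac{g_{,r}}g=\frac{(fw)(r)-(fw)(-r)}4.\label{h}
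\end{equation}

\emph{Step 1: analyticity in $r$.} In this step, $u_j(t)=\sup_r|\partial_r^ju|/j!$ for any function $u$. The averaging formulas for $\phi$ and $c$, and $w(r)=\int_0^1f_{,r}(\lambda r)\,d\lambda$, give
\[
f_j\le2h_j,\qquad c_j\le g_j/(j+1),\qquad w_j\le f_{j+1}.
\]
In Leibniz's formula for $\partial_r^j(fw)$ we rewrite the term $f\,\partial_r^jw$ as $w\,(\partial_r^jf-j\,\partial_r^{j-1}w)$. It is then at most $2f_1f_j\,j!$, and no derivative is lost. This and $g_{,r}=Dg$ yield
\begin{equation}
D_j\le6\sum_{i=1}^jh_ih_{j+1-i}\quad(j\ge1),\qquad g_{j+1}\le\sum_{i=0}^jD_ig_{j-i}\quad(j\ge0).\label{Dg}
\end{equation}
Each $h_j$ is Lipschitz in $t$. Differentiating (\ref{h}) $j$ times and integrating along the curves $\dot r=-c$, we find for almost every $t$
\begin{equation}
\dot h_j\le\sum_{i=1}^jg_i\,(j+1-i)\,h_{j+1-i}+2\sum_{i=0}^jg_{i+1}h_{j-i}.\label{hj}
\end{equation}

Fix $J\ge2$ and let $Y(t,x)=\sum_{j=2}^Jh_jx^{j-1}$. Assume for now that $Y\le1$ and that $x>0$ is small. The constants below do not depend on $J$. Call a nonnegative sequence $(u_j)_{j\le J}$ \emph{tame} if $u_0,u_1\le C$ and $\sum_{j=2}^Ju_jx^{j-1}\le C(Y+x)$. Multiplying generating polynomials shows that the convolution of two tame sequences is tame.

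The sequence $(h_j)$ is tame because $z$ is regular. So is $(D_j)$, since (\ref{Dg}) gives $\sum_{j=2}^JD_jx^{j-1}\le6\{(h_1+Y)^2-h_1^2\}$. Put $S=\sum_{j=0}^JD_jx^j\le C$ and $G=\sum_{j=0}^Jg_{j+1}x^j$. By (\ref{Dg}) and $g_0\le1$,
\[
G\le S(1+xG),\qquad G-g_1\le S-D_0+xSG .
\]
For small $x$ it follows that $G\le C$ and $G-g_1\le Cx$. Hence $(g_j)$ is tame. By convolution, so are $(g_{j+1})$ and the second sum in (\ref{hj}).

Multiply the first sum in (\ref{hj}) by $x^{j-1}$ and add over $2\le j\le J$. Separating the terms with $i=j$, we get at most $h_1(G-g_1)+G\,(Y+xY_{,x})$. Altogether
\[
Y_{,t}\le C_*(xY_{,x}+Y+x).
\]
Along $x(t)=x_0\ee^{-C_*t}$ we thus have $dY/dt\le C_*(Y+x_0)$, as long as $Y\le1$. Analyticity of the data gives $Y(0,x_0)\le Cx_0$. For small $x_0$, independent of $J$, $Y$ therefore stays below $1$ on $[0,T]$. Thus $h_j(t)\le x(T)^{1-j}$ for all $j\ge2$, and $h(t,\cdot)$ is holomorphic and uniformly bounded in a fixed strip.

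\emph{Step 2: decay.} Put $U=r^2(\Pi^2+\phi_{,r}^2)$. From (\ref{wave}),
\[
(cU)_{,t}=c_{,t}U+2(r^2c^2\Pi\phi_{,r})_{,r}.
\]
Since $g_{\min}\le c\le1$ and $c_{,t}$ is bounded, Gronwall's inequality gives $\int_{\rho+t}^\infty U(t,r)\,dr\le C\int_\rho^\infty U(0,r)\,dr$ for $\rho\ge0$. The right side has Gaussian decay in $\rho$. Apply $|u(r)|^3\le3\sup|u_{,r}|\int_r^\infty u^2ds$ to $u=\Pi$ and $u=\phi_{,r}$. It follows that $\Pi$, $\phi_{,r}$, $\phi$ and $h$ have uniform Gaussian decay for real $r$ and $t\in[0,T]$.

We now use the two-constants theorem. A function that is holomorphic and bounded by $C$ in a disc, and bounded by $\varepsilon\le C$ on one radius, is bounded by $C^{1-\beta}\varepsilon^\beta$ in the concentric disc of half the size, with an absolute constant $\beta>0$. Together with Step 1, this gives Gaussian decay of $h(t,\cdot)$ in a fixed strip $|\mathrm{Im}\,r|<2s_1$.

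\emph{Step 3: analyticity in $t$.} For $s_1/2\le s\le s_1$, let $\mathcal B_s$ be the holomorphic functions in $|\mathrm{Im}\,r|<s$ with finite norm $\sup(1+|r|)^{1/2}|h|$. On bounded subsets of $\mathcal B_s$, Eq. (\ref{h}) gives $\phi,f=\mathcal O((1+|r|)^{-1/2})$ and $f(0)=0$. Hence $w=f/r$ is holomorphic and $D=\mathcal O((1+|r|)^{-2})$. So $g=\exp(-\int_r^\infty D)$, $c$ and $c_{,r}$ are bounded, with holomorphic and Lipschitz dependence on $h$. By Cauchy's estimate, $h\mapsto ch_{,r}+c_{,r}f$ is holomorphic from $\mathcal B_s$ to $\mathcal B_{s'}$ for $s'<s$. On bounded sets its size and its Lipschitz constant are at most $C/(s-s')$.

These are the hypotheses of the abstract Cauchy-Kovalevskaya theorem \cite{nirenberg,nishida}. For data in a bounded subset of $\mathcal B_{s_1}$ and fixed $s<s_1$, it provides a unique local solution, holomorphic and bounded in $\mathcal B_s$ on a disc in $t$ of uniform radius. We apply it to $h(t_*)$. By Step 2 our solution is a $C^1$ curve in $\mathcal B_{s_1}$, so the two agree for real $t$.

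Thus $\phi$ and $\Pi=\{h(r)-h(-r)\}/2r$ have bounded holomorphic extensions. The two-constants theorem, applied first in $t$ and then in $r$, carries the decay of Step 2 to a smaller complex neighborhood.
\end{proof}

\subsection{Proof of Theorem \ref{t2}}

Define $z^\tau$ by $z^\tau(0)=z(0)$ and $\dot z^\tau=\PP\dot z$ on each step. Since $\PP$ preserves means, $z^\tau(t_i)=z(t_i)$. By (\ref{poly}), $\PP$ has norm at most $k$ in $L^\infty(I)$. We compare $\dot z$ with its Taylor polynomial of degree $k-1$ at $t_i$.

In case (a) this shows that $\tau^{-k}(\dot z-\dot z^\tau)$ and $\tau^{-k-1}(z-z^\tau)$ are bounded in $\mathcal S$. In cases (b) and (c), Lemma \ref{analytic} bounds the Taylor remainder by $(C\tau)^k$ times the right side of (\ref{classA}). As $k=N$ and $\tau\le\epsilon/N$, both $\ee^N(\dot z-\dot z^\tau)$ and $\ee^N(z-z^\tau)$ are bounded in $\mathcal A$. Put $\Theta=\tau^{k+1}$ in case (a), and $\Theta=\ee^{-N}$ otherwise.

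Take $z^*=\J z^\tau$. By Lemma \ref{cons}, $\|z^*-z\|+[z^*-z]\le C\Theta+\eta_N$, and $\dot z^*-\dot z$ is small in both norms for large $N$. The residual is
\[
\sigma=\PP\Big\{\J\big(F(z)-F(z^\tau)\big)+\big(\J F(z^\tau)-X(\J z^\tau)\big)\Big\}.
\]
The family $\Theta^{-1}(F(z)-F(z^\tau))$ is bounded, by the property of $F'$ noted before Lemma \ref{cons}. That lemma therefore gives $\E\le C\Theta+\eta_N$. In each case the assumption on $\tau$ implies (\ref{small}) for large $N$ and small $\epsilon$. Proposition \ref{stab} now yields
\[
\sup_{[0,T]}\|z_N-z\|\le Ck(\Theta+\eta_N),
\]
which is the stated rate.

For the mass function, we subtract the two expressions (\ref{mass}) and exchange the order of integration. This gives $|m_N-m|\le\frac14\|z_N+z\|\|z_N-z\|$ for all $r$. For the metric, (\ref{inv}) gives $[z_N-z]\le CN\|z_N-z^*\|+[z^*-z]\le CN\Delta$. Then by (\ref{B})
\[
\sup_r\big|Q[z_N]-Q[z]\big|\le\big([z]+\tfrac12[z_N-z]\big)\|z_N-z\|\le C(\Delta+N\Delta^2).
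\]
By (\ref{metric}), this also bounds the errors of $\ln g$ and $\ln c$, and hence those of $\alpha$ and $\mu$.

It remains to exclude a geometric rate in case (c). The obstruction is the familiar one for mapped polynomials \cite{boyd}. Suppose that $\|z(0)-\J z(0)\|\le C\ee^{-bN}$ for all large $N$, and let $f$ be a component of $z(0)$. Then the Legendre coefficients of $y^{-2}f(R/y)$ on $[0,1]$ decay geometrically, so this function is analytic on the closed interval. All its derivatives vanish at $y=0$. Hence $f=0$ in $\D_n$, and $f\equiv0$ by analyticity. \qed

\section{Final comments}

We have obtained a multidomain scheme on the whole half-line in which the two error measures of Ref. \cite{aabo} vanish, and we have bounded the error of the field and of the metric. The momentum constraint is not imposed, so it remains available as an independent check of an implementation.

By Theorem \ref{t2}(b), with $\tau$ of order $1/N$, an accuracy $\varepsilon$ on $[0,T]\times[0,\infty)$ requires only $\mathcal O(\ln^{7/2}(1/\varepsilon))$ spacetime modes. By part (c), the subdomains cannot be kept fixed if the rate is to remain geometric. At fourth order in time, part (a) allows steps of order $N^{-1/8}$, compared with $N^{-2}$ for the explicit integrator of Ref. \cite{aabo}. The price is that each step is implicit.

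The results have three limitations. First, they concern the massless field, which is the case tested in Ref. \cite{aabo}; we have not treated a potential. Second, the errors of the time quadrature and of the nonlinear solver have not been estimated. Third, the constants depend on $T$ and on the exact solution. Theorem \ref{t1} excludes a blow-up of the discrete solution in finite time, even for collapsing data. It does not make a fixed resolution accurate for all time as the slices approach a horizon. Estimates that are uniform in that limit, with moving interfaces, are a natural next step.

\end{document}
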